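# Error Spending Tests with Efficacy and Futility Boundaries: Existence, Uniqueness and Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential trials are often specified by two spending functions, which prescribe how type I error accumulates under the null hypothesis and how type II error accumulates under an alternative. Finding the boundaries is an inverse first-passage problem with two boundaries and two probability laws. We solve this problem for statistics with the canonical joint distribution, with no smoothness assumptions on the spending functions. The boundaries exist, are unique, and give the limit of the group sequential tests as analyses become frequent. Exactly one maximum information level makes them meet at the end of the trial with all error spent. We also prove a sequential Neyman–Pearson lemma: a test of any form can have the prescribed error functions if and only if it has at least this much information. If neither error is exhausted early, the error spending test is the only such test at that level. Consequently, spending error earlier or adding analyses cannot lower the required information.

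## 1 Introduction

Interim monitoring allows a clinical trial to stop once the treatment has shown benefit, or once benefit has become implausible. Most group sequential (**GS**) designs rest on the canonical joint distribution, under which the score statistic is a Brownian motion in information time. This distribution arises asymptotically for efficient estimators in many parametric and semiparametric models (Jennison and Turnbull, 1997; Scharfstein et al., 1997).

Lan and DeMets (1983) proposed choosing an efficacy boundary so that the type I error follows a given spending function. Chang et al. (1998) and Pampallona et al. (2001) added a futility boundary, determined by a second spending function under the design alternative. The boundaries are computed one analysis at a time. The maximum information is then adjusted numerically until they meet at the final analysis (Jennison and Turnbull, 2000, Chapter 7).

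This construction raises three questions. Do two arbitrary spending functions determine a test under continuous monitoring? Does the search for the maximum information have exactly one solution? Could another test spend its errors in the same way with less information? To our knowledge these questions have not been settled, the last two even for finitely many analyses. Ham et al. (2026) describe spending functions as heuristics that do not derive from an optimality principle.

The closest statistical results concern sequential probability ratio tests (**SPRTs**) and their generalizations with time-dependent boundaries. Weiss (1953) showed that any test can be replaced by a generalized SPRT with no larger error probabilities and a stochastically no larger sample size. Kiefer and Weiss (1957) gave conditions under which the two sample size distributions determine a generalized SPRT. Wijsman (1963) studied existence and uniqueness of an SPRT with two given error probabilities. These results are in discrete time and do not prescribe when the errors occur.

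In probability, the inverse first-passage (**IFP**) problem asks for a boundary whose crossing time has a given law. Anulova (1980) proved existence for symmetric Brownian boundaries. Chen et al. (2011) and Ekström and Janson (2016) proved uniqueness for one boundary, and Klump and Savov (2023) treated broad classes of Markov processes. Each of these works has one unknown boundary function and one probability law. In our problem the two prescribed probabilities are computed under different laws, so even the distribution of the stopping time is unknown.

This paper answers all three questions. We compare stopping rules through their Bayes risk curves, as in the comparison of experiments (Blackwell, 1953), and show that independent increments preserve the comparison from one analysis to the next. Existence uses Anulova's compactness method. For the case of equality, we represent a discretely monitored test as a Bayes rule whose error costs increase over time. Related uses of backward induction appear in Eales and Jennison (1992) and Kruse and Strack (2015).

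Section 2 states the results, Section 3 gives two examples, and Section 4 is a discussion. The proofs are in the Supplementary Materials.

## 2 Methods

### 2.1 Notation

Let $t\in[0,1]$ be the information fraction. Let $\theta>0$ be the design effect multiplied by the square root of the maximum information. We observe a Brownian motion $X$ with $X_0=0$, unit variance, and drift $-\theta/2$ under $P_0$ and $\theta/2$ under $P_1$. The usual score process is $X_t+\theta t/2$, and the likelihood ratio is $L_t=e^{\theta X_t}$. The filtration $(\mathcal F_t)$ is the usual one generated by $X$ and an independent uniform variable, which permits randomization.

A *rule* $(\tau,d)$ consists of a stopping time $\tau\in[0,1]\cup\{\infty\}$ and an $\mathcal F_\tau$-measurable decision. The decision $d=1$ rejects $H_0$, the decision $d=0$ accepts it, and no decision is made if $\tau=\infty$. A *test* is a rule with $\tau\le1$. The *error functions* of a rule are
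$$A^\tau(t)=P_0(\tau\le t,\ d=1),\qquad B^\tau(t)=P_1(\tau\le t,\ d=0).$$

A *spending pair* is a pair $(A,B)$ of functions on $[0,1]$ satisfying the following assumptions:

1. $A$ and $B$ are nondecreasing and right continuous, with $A(0)=B(0)=0$;
2. $\alpha=A(1)$ and $\beta=B(1)$ are positive, and $\alpha+\beta<1$;
3. $A(t)+B(t)<\alpha+\beta$ for $t<1$.

Assumption 3 only normalizes the end of the trial. Write
$$t_*=\inf\{t:A(t)=\alpha\ \text{ or }\ B(t)=\beta\}\in(0,1].$$
The standard spending families have $t_*=1$.

A *schedule* is a finite set $D\subset(0,1]$ containing 1. It defines step functions $(A_D,B_D)$ that agree with $(A,B)$ on $D\cup\{0\}$ and jump only on $D$. GS designs are therefore special cases of what follows.

### 2.2 Boundaries for Arbitrary Spending Functions

A *boundary rule* has a closing time $T\in(0,1]\cup\{\infty\}$ and extended real functions $a<b$ on $J=\{t\in(0,1]:t<T\}$. The function $a$ is upper semicontinuous and $b$ is lower semicontinuous. The rule stops at
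$$\tau=T\wedge\inf\{t\in J:X_t\notin(a(t),b(t))\},$$
which is required to be positive almost surely. Before $T$, it rejects if $X_\tau\ge b(\tau)$ and accepts if $X_\tau\le a(\tau)$. If $\tau=T\le1$, it rejects when $X_T>c$, for a cutoff $c\in[-\infty,\infty]$. Rules that agree almost surely are identified.

A boundary rule *follows* $(A,B)$ if $(A^\tau,B^\tau)=(A,B)$ on $J$ and, when $T\le1$, also $A^\tau(T)\le A(T)$ and $B^\tau(T)\le B(T)$. It is *exact* if $T=1$ and both inequalities are equalities.

**Theorem 1.** *For every spending pair and every $\theta>0$, there is a boundary rule that follows $(A,B)$. Its closing time $T$ is unique, and $a(t)$ and $b(t)$ are unique at every $t\in J$. If schedules $D_n$ have mesh tending to zero, the stopping times of the rules that follow $(A_{D_n},B_{D_n})$ converge in probability to $\tau$.*

### 2.3 Maximum Information and Optimality

A test $(\tau',d')$ *respects* $(A,B)$ if its error probabilities are at most $\alpha$ and $\beta$ and, for all $t\in[0,1]$,
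$$P_0(\tau'>t,\ d'=1)\le\alpha-A(t),\qquad P_1(\tau'>t,\ d'=0)\le\beta-B(t).\tag{1}$$
Thus the error committed after any time is at most the budget remaining at that time. The test may be randomized and may use the whole observed path.

**Theorem 2.** *Every spending pair determines a number $\theta^*=\theta^*(A,B)\in(0,\infty)$ with the following properties.*

*(i) The rule in Theorem 1 has $T\le1$ if and only if $\theta\ge\theta^*$. An exact boundary rule exists if and only if $\theta=\theta^*$, and it is unique.*

*(ii) A test that respects $(A,B)$ exists if and only if $\theta\ge\theta^*$. The same condition is necessary and sufficient for the existence of a test whose error functions equal $(A,B)$.*

*(iii) If $t_*=1$ and $\theta=\theta^*$, the exact boundary rule is the only test that respects $(A,B)$.*

For a GS design, part (i) shows that the numerical search has exactly one solution and that bisection finds it. Part (ii) describes all attainable spending pairs.

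**Corollary 1.**

*(a) Consider pairs consisting of a value $\theta>0$ and a boundary rule with $T=1$ that makes each decision with positive probability. Taking error functions is a bijection from these pairs onto the spending pairs.*

*(b) If two spending pairs satisfy $\tilde\alpha-\tilde A\le\alpha-A$ and $\tilde\beta-\tilde B\le\beta-B$, then $\theta^*(\tilde A,\tilde B)\ge\theta^*(A,B)$. The inequality is strict if the pairs differ and $(A,B)$ has $t_*=1$.*

*(c) If spending pairs $(A_n,B_n)$ converge to a spending pair $(A,B)$ at 1 and at its continuity points, then $\theta^*(A_n,B_n)\to\theta^*(A,B)$. The exact rules converge in probability.*

The inflation factor relative to a fixed sample design is $\{\theta^*/(z_\alpha+z_\beta)\}^2$, where $z_p=\Phi^{-1}(1-p)$. By Corollary 1, it cannot decrease when analyses are added. Its supremum over all schedules is its value under continuous monitoring.

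## 3 Examples

Consider the O'Brien–Fleming type spending function $A(t)=2\Phi(-z/\sqrt t)$ with $z=z_{\alpha/2}$, and let $B(t)=\beta I(t=1)$. By the reflection principle, the boundaries in Theorem 1 at $\theta^*$ are $a=-\infty$ and $b(t)=z-\theta^*t/2$, where $\theta^*$ solves
$$\Phi(z-\theta)-e^{2\theta z}\Phi(-z-\theta)=\beta .$$
For $\alpha=0.025$ and $\beta=0.1$, this gives $\theta^*\approx3.33$ and an inflation factor of about $1.054$. No schedule of efficacy analyses with this spending function requires more.

The optimality in Theorem 2 can fail without independent increments. Suppose a first observation has three outcomes, with probabilities $(0.1,0.1,0.8)$ under $H_0$ and $(0.3,0.2,0.5)$ under $H_1$. A second observation reveals the true hypothesis, except after outcome 2, when it is uninformative. Spend all of $\alpha=0.1$, and no type II error, at the first analysis.

The likelihood ratio rule rejects on outcome 1. It must later accept on outcome 2, so its type II error is $0.2$. Rejecting on outcome 2 instead spends the same type I error and gives type II error zero.

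## 4 Discussion

Under the canonical joint distribution, two spending functions determine both boundaries and the maximum information. No other test achieves the same error spending with less information. The results cover discrete, continuous and mixed monitoring in one statement.

The futility boundary here is binding, and the spending functions are fixed in advance. The optimality concerns maximum information, so it does not say which spending pair minimizes expected sample size. Rates of convergence in Corollary 1(c) and extensions to tests with three decisions remain to be studied.

## Supplementary Materials

## 5 Proofs

The laws of $X$ for different drifts are equivalent. Null sets and convergence in probability therefore do not depend on the drift. Primes mark quantities belonging to a competing rule $(\tau',d')$.

**Discrete monitoring of a boundary rule**

We use an observation from Ekström and Janson (2016). For a semicontinuous function $h$ and a closed interval $I=[s,t]\subset(0,1]$,
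$$P\Big\{\sup_I(X-h)=0\Big\}=0.\tag{2}$$
Indeed, the supremum is $X_s$ plus an independent extended real variable. The next lemma adapts arguments of that paper and of Chen et al. (2011) to two boundaries.

**Lemma 1.** *Fix a boundary rule and let $G=\{(t,x):t\in J,\ a(t)<x<b(t)\}$.*

*(a) Let $(s,x)\in G$ and $s<t\in J$, and let $K\subset(a(t),b(t))$ be compact. Started near $(s,x)$ and killed on leaving $G$, the process $X$ has a density at time $t$ that is bounded away from zero on $K$, uniformly in the starting point. In particular, the law of $X_t$ on $\{\tau>t\}$ has support equal to the closure of $(a(t),b(t))$.*

*(b) Let $t^\circ\in J$ or $t^\circ=T=1$. There are increasing finite sets $D_n\subset(0,t^\circ]$, containing $t^\circ$ and with dense union, that have the following property. Let $(\tau_n,d_n)$ apply $a$ and $b$ only on $D_n$, with finite terminal cutoffs $c_n\to c$ if $t^\circ=T$. Then $\tau_n\ge\tau$. Almost surely on $\{\tau\le t^\circ\}$, we have $\tau_n\to\tau$ and $d_n=d$ for large $n$.*

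*Proof.* (a) The set $G$ is relatively open and its sections are nonempty intervals. For $y\in K$, a partition of unity gives a continuous path in $G$ through $(s,x)$ and $(t,y)$. By compactness, $G$ contains a tube around this path. Brownian bridges with endpoints near these two points stay in the tube with probability bounded away from zero. Cover $K$ by finitely many of the resulting neighborhoods. For the last assertion, apply the Markov property at a time $s<t$ with $P(\tau>s)>0$.

(b) Choose $\bigcup D_n$ so that the corresponding points $(s,a(s),b(s))$ are dense in the graph of $(a,b)$ over $J\cap(0,t^\circ]$. Suppose that $\tau\le t^\circ$, $\tau<T$ and $d=1$. Apply (2) to intervals whose endpoints are rational or equal to $t^\circ$. Almost surely, there are times arbitrarily near $\tau$ at which $X>b$. There are then such times in $\bigcup D_n$, so $\tau_n\to\tau$.

Upper semicontinuity gives $X>a$ near $\tau$, so $d_n=1$ eventually. The case $d=0$ is symmetric. On $\{\tau=T=1\}$, use $c_n\to c$ and $P(X_1=c)=0$. ∎

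**Comparison of risk curves**

For any rule and any $\lambda>0$, define
$$R_t(\lambda)=\lambda A^\tau(t)+B^\tau(t)+E_0[\min(\lambda,L_t);\ \tau>t].$$
Let $Y_h$ denote a variable with the $P_0$-law of $L_h$.

**Lemma 2.** *Let $(\tau,d)$ be a boundary rule, $t\in J$ and $\epsilon_0,\epsilon_1\ge0$. If another rule satisfies $A^{\tau'}\ge A^\tau-\epsilon_0$ and $B^{\tau'}\ge B^\tau-\epsilon_1$ on $[0,t]$, then*
$$R'_t(\lambda)\ge R_t(\lambda)-\lambda\epsilon_0-\epsilon_1\qquad\text{for all }\lambda>0.$$

*Proof.* First let the boundary rule have finitely many analyses, the last at $t$. We show by induction that
$$\Delta_s(\lambda)=R'_s(\lambda)-R_s(\lambda)+\lambda\epsilon_0+\epsilon_1$$
is nonnegative at each analysis. This holds at $s=0$, since $R_0'(\lambda)\ge\min(\lambda,1)=R_0(\lambda)$.

The operator $Q_hF(\lambda)=E[Y_hF(\lambda/Y_h)]$ preserves order and fixes affine functions. By independent increments, every rule satisfies
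$$Q_hR_s(\lambda)=\lambda A^\tau(s)+B^\tau(s)+E_0[\min(\lambda,L_{s+h});\ \tau>s].$$
A path stopped in $(s,s+h]$ contributes either $\lambda$ or $L_{s+h}$ to the $P_0$-expectation representing the risk at $s+h$. Hence $R'_{s+h}\ge Q_hR'_s$.

Let $u=s+h$ be the next analysis, and put $p=e^{\theta a(u)}$ and $q=e^{\theta b(u)}$. For $\lambda\in[p,q]$, the boundary rule always chooses the smaller contribution when it stops. Thus $R_u(\lambda)=Q_hR_s(\lambda)$, and $\Delta_u(\lambda)\ge Q_h\Delta_s(\lambda)\ge0$.

Outside this interval, the definition of the risk gives
$$
\begin{aligned}
R'_u(\lambda)&\ge R'_u(q)+(\lambda-q)A^{\tau'}(u), &&\lambda>q,\\
R'_u(\lambda)&\ge(\lambda/p)R'_u(p)+(1-\lambda/p)B^{\tau'}(u), &&\lambda<p.
\end{aligned}
$$
Both relations are equalities for the boundary rule, whose continuing paths have $p<L_u<q$. The hypotheses therefore give $\Delta_u(\lambda)\ge\Delta_u(q)$ for $\lambda>q$, and $\Delta_u(\lambda)\ge(\lambda/p)\Delta_u(p)$ for $\lambda<p$. This completes the induction.

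For a general boundary rule, use Lemma 1(b) with $t^\circ=t$. Put $e_n=(P_0+P_1)(\tau\le t,\ d_n\ne d)$, which tends to zero. Since $\tau_n\ge\tau$, we have $A^{\tau_n}\le A^\tau+e_n$ and $B^{\tau_n}\le B^\tau+e_n$ on $[0,t]$. Apply the finite case with $\epsilon_i+e_n$. The risk of $(\tau_n,d_n)$ converges to $R_t$ by dominated convergence. ∎

**Compactness of boundary rules**

**Lemma 3.** *Let $(\tau_n,d_n)$ follow $(A_n,B_n)$ at $\theta_n$. Suppose that $\theta_n\to\theta\in(0,\infty)$ and that $(A_n,B_n)\to(A,B)$ as in Corollary 1(c). Then there are a subsequence and a rule $(\tau,d)$ following $(A,B)$ at $\theta$ such that $\tau_n\to\tau$ in probability and $P(\tau\le1,\ d_n\ne d)\to0$.*

*Proof.* The laws at $\theta_n$ converge to those at $\theta$ in total variation. In the compact space $[0,1]\times[-\infty,\infty]$, let $U_n$ be the closure of
$$\{(t,x):t\in J_n,\ x\ge b_n(t)\}\cup\{x=\infty\}\cup\{t=T_n\}.$$
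Define $V_n$ in the same way using $x\le a_n(t)$ and $x=-\infty$. Along a subsequence, these sets have Hausdorff limits $U=\{x\ge b(t)\}$ and $V=\{x\le a(t)\}$. The limits are closed, so $a$ and $b$ have the required semicontinuity. Put $\tau=\inf\{t\in(0,1]:(t,X_t)\in U\cup V\}$.

By (2), a visit to $U$ at a positive time is almost surely accompanied by arbitrarily close times at which $X>b$. The graph then meets $U_n$ near those times for all large $n$. The same holds for $V$, so $\limsup\tau_n\le\tau$ almost surely.

Under the laws at $\theta_n$, we have
$$P_0(\tau_n\le\epsilon)\le A_n(\epsilon)+B_n(\epsilon)+\sup_{F\in\mathcal F_\epsilon}|P_0(F)-P_1(F)|.$$
Thus $\lim_{\epsilon\downarrow0}\limsup_nP_0(\tau_n\le\epsilon)=0$, and $\tau>0$ almost surely. A compact piece of the graph that avoids $U\cup V$ also avoids $U_n\cup V_n$ eventually. Hence $\tau_n\to\tau$ in probability.

Let $T$ be the first $t\le1$ with $P(\tau>t)=0$, or $\infty$ if there is none. Then $a<b$ on $J$. On $\{\tau<T\}$, the point $(\tau,X_\tau)$ lies in exactly one of $U$ and $V$, which defines $d$. The graph avoids the other set near $\tau$, so $P(\tau<T,\ d_n\ne d)\to0$.

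It remains to define $d$ on $F=\{\tau=T\le1\}$. Take independent paths $X$ and $\tilde X$, both in $F$, with $X_T<\tilde X_T$. With probability tending to one, the $n$th rule stops both within a neighborhood of $T$ on which $X<\tilde X$. It cannot then reject on $X$ and accept on $\tilde X$: at the earlier stopping time, the other path would have to stop with the same decision.

Choose $c_n$ with $P_0(F,\ X_T>c_n)=P_0(F,\ d_n=1)$. The two probabilities
$$P_0(F,\ X_T\le c_n,\ d_n=1),\qquad P_0(F,\ X_T>c_n,\ d_n\ne1)$$
are equal, and the preceding argument shows that their product tends to zero. Along a subsequence with $c_n\to c$, the decisions on $F$ therefore converge in probability to $I(X_T>c)$.

The error functions now converge at 1 and at each $t$ that is not an atom of $\tau$. Those of $(\tau_n,d_n)$ are everywhere at most $(A_n,B_n)$. They equal $(A_n,B_n)$ at such a point $t\in J$ for large $n$, because then $P(\tau_n>t)>0$. Passing to the limit and using right continuity shows that $(\tau,d)$ follows $(A,B)$. ∎

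**Proof of Theorem 1**

For a schedule, construct the rule recursively. At analysis $t_k$, choose $b_k$ to spend the increment of $A$ under $P_0$, and $a_k$ to spend the increment of $B$ under $P_1$. If an increment exceeds the probability of reaching $t_k$, take $b_k=-\infty$ or $a_k=\infty$, respectively. Continue if $a_k<b_k$. Otherwise, close with any cutoff in $[b_k,a_k]$. This rule follows $(A_D,B_D)$, and Lemma 3 gives existence for $(A,B)$.

Suppose that two rules follow $(A,B)$. For $t\in J\cap J'$, Lemma 2 applied in both directions gives $R_t=R'_t$. Differentiating in $\lambda$ shows that the laws of $X_t$ on $\{\tau>t\}$ and $\{\tau'>t\}$ agree. By Lemma 1(a), the boundaries agree at $t$.

If $T'<T$, apply Lemma 2 at $t=T'$ with $\epsilon_0=A(t)-A^{\tau'}(t)$ and $\epsilon_1=B(t)-B^{\tau'}(t)$. It gives $E_0[\min(\lambda,L_t);\tau>t]\le0$, contradicting Lemma 1(a). Thus $T=T'$. Uniqueness and Lemma 3 give convergence of the whole sequence of stopping times. ∎

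**The case of equality**

**Lemma 4.** *Let $(\tau,d)$ be a boundary rule with $T=1$ and error functions $(A,B)$, where $\alpha,\beta>0$. If a test $(\tau',d')$ respects $(A,B)$, then almost surely $\tau'\wedge t_*=\tau\wedge t_*$, and $d'=d$ on $\{\tau<t_*\}$.*

*Proof.* Take $(\tau_n,d_n)$ from Lemma 1(b) with $t^\circ=1$, and put $e_n=(P_0+P_1)(d_n\ne d)\to0$. Write $D_n=\{t_1<\dots<t_m=1\}$ and $t_0=0$. We suppress $n$ in the functions defined below.

*Step 1: increasing error costs.* Start with $v(1,\ell)=\min(e^{\theta c_n},\ell)$. For $k<m$, put $w_k(\ell)=Ev(t_{k+1},\ell Y_{t_{k+1}-t_k})$ and
$$v(t_k,\ell)=\begin{cases}\ell\,w_k(p_k)/p_k,&\ell<p_k,\\ w_k(\ell),&p_k\le\ell\le q_k,\\ w_k(q_k),&\ell>q_k.\end{cases}$$
Here $p_k=e^{\theta a(t_k)}$ and $q_k=e^{\theta b(t_k)}$, with $p_0=0$ and $q_0=\infty$. Rescale so that $v(0,1)=1$.

By induction, $v(t_k,\cdot)$ is concave, nondecreasing and zero at zero. Concavity and Jensen's inequality give $v(t_k,\cdot)\le w_k\le v(t_{k+1},\cdot)$. Define
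$$f(t_k)=v(t_k,\infty),\qquad g(t_k)=\partial_\ell v(t_k,0+),$$
and extend these values to $(t_{k-1},t_k]$. The functions $f$ and $g$ are finite, nondecreasing and at least 1, and
$$\min(1,\ell)\le v(t_k,\ell)\le\min\{f(t_k),\,g(t_k)\ell\}.\tag{3}$$

The sequence $v(t_k,L_{t_k})$ is a $P_0$-submartingale, and it is a martingale when stopped at $\tau_n$. At $\tau_n$ it equals $f(\tau_n)$ if $d_n=1$, and $g(\tau_n)L_{\tau_n}$ if $d_n=0$. Define the cost of a test by
$$\Gamma(\tau',d')=f(\tau')d'+g(\tau')L_1(1-d').$$
Then $E_0\Gamma(\tau_n,d_n)=1$. Let $\Gamma^M$ be the cost computed with $f\wedge M$ and $g\wedge M$.

*Step 2: two cost inequalities.* Fix $s<t_*$ and $t\in(s,1)$ in $\bigcup D_n$, and take $n$ large. From $E_0\Gamma(\tau_n,d_n)=1$ we obtain
$$f(s)\{\alpha-A(s)-e_n\}\le1,\qquad g(s)\{\beta-B(s)-e_n\}\le1.$$
Hence $f(s)$ and $g(s)$ are bounded in $n$. Concavity and the martingale property give $v(t,1)E_0[\min(1,L_t);\tau>t]\le1$. There is therefore a constant $C=C(t)$, independent of $n$, such that $v(t_k,\ell)\le C\max(1,\ell)$ for $t_k\le t$. Put
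$$W=E_0[v(s,L_s);\tau>s],\quad W'=E_0[v(s,L_s);\tau'>s],\quad H=E_0[\Gamma^M(\tau',d');\tau'>s].$$

The truncated costs are nonnegative combinations of a constant and indicators $I(\cdot>t_k)$. By (1), the expected truncated cost of $(\tau',d')$ is at most that of $(\tau,d)$, both in total and after $s$. Also $\Gamma^M(\tau,d)\le\Gamma(\tau_n,d_n)$ on $\{d_n=d\}$, since $\tau\le\tau_n$. Consequently,
$$E_0\Gamma^M(\tau',d')\le1+Me_n,\qquad H\le W+Me_n.\tag{4}$$

Let $\rho$ be $\tau'$ rounded up to $D_n\cup\{0\}$, and let $\zeta=\rho\wedge t$. Optional sampling gives $W'\le E_0[v(\zeta,L_\zeta);\tau'>s]$. When $C/M\le L_\zeta\le M/C$, we have
$$v(\zeta,L_\zeta)\le Z:=\min\{f(\zeta)\wedge M,\ (g(\zeta)\wedge M)L_\zeta\}.$$
The remaining paths contribute at most
$$r=C\,(P_0+P_1)\{\theta\sup|X|>\log(M/C)\}.$$

Put $\kappa=E\min(1,Y_{1-t})\le1$. On $\{\rho\le t\}$, we have $E_0[\Gamma^M(\tau',d')\mid\mathcal F_\zeta]\ge Z$. On $\{\rho>t\}$, we have $\Gamma^M(\tau',d')\ge Z\min(1,L_1/L_t)$. Independent increments now give
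$$\kappa W'\le H+r.\tag{5}$$

For $M\ge\max\{f(s),g(s)\}$, combine (4) and (5) with the optional sampling inequality $1\le E_0[v(\rho,L_\rho);\tau'\le s]+W'$. Both
$$W'-W\qquad\text{and}\qquad E_0[\Gamma(\tau',d')-v(\rho,L_\rho);\ \tau'\le s]$$
are then at most $(1-\kappa)f(s)+r+Me_n$. Let $n\to\infty$, then $M\to\infty$, and then $t\uparrow1$. By (3), each decision makes a nonnegative contribution to the second expression. We conclude that
$$\limsup_n(W'-W)\le0,\qquad E_0[f(\rho)-v(\rho,L_\rho);\ \tau'\le s,\ d'=1]\to0.\tag{6}$$

*Step 3: the competitor cannot stop inside the boundaries.* For $\ell\ne p_k,q_k$, the derivative $\partial_\ell v(t_k,\ell)$ is at least the $P_1$-probability that the discrete rule accepts when started at $(t_k,\ell)$; at $k=m$, take $p_m=q_m=e^{\theta c_n}$. This follows by backward induction. The derivative is $g(t_k)\ge1$ below $p_k$ and zero above $q_k$. Between them it equals $E[Y\,\partial_\ell v(t_{k+1},\ell Y)]$, and the factor $Y$ changes the increment's law from $P_0$ to $P_1$.

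Fix $u\in(s,t_*)\cap\bigcup D_n$. Let $h_n(x)$ be the $P_1$-probability of acceptance for the discrete rule continuing from $X_u=x$. Then
$$E_1[h_n(X_u);\tau>u]\to\beta-B(u)>0.$$
Since $X_u$ has a bounded density, some compact $K\subset(a(u),b(u))$ satisfies $\liminf_n\int_Kh_n>0$. By Lemma 1(a), each point of $G$ with time coordinate at most $s$ has a neighborhood on which $\partial_\ell v(t_k,e^{\theta x})$ is bounded away from zero for all large $n$.

Consider a path with $0<\tau'\le s$, $d'=1$ and $X_{\tau'}<b(\tau')$. Choose $x>X_{\tau'}$ with $(\tau',x)\in G$. Since $\rho\to\tau'$, integrating the derivative bound just above $e^{\theta x}$ gives
$$\liminf_n\{f(\rho)-v(\rho,L_\rho)\}>0.$$
By (6) and Fatou's lemma, these paths form a null set. Exchanging the hypotheses treats $d'=0$. Thus, almost surely on $\{0<\tau'<t_*\}$,
$$d'=1\ \Rightarrow\ X_{\tau'}\ge b(\tau'),\qquad d'=0\ \Rightarrow\ X_{\tau'}\le a(\tau').\tag{7}$$

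*Step 4: conclusion.* Suppose that $P(\tau'=0,\ d'=1)=\eta>0$. Choose $u\in(0,t_*)$ with $A(u)\le\eta/2$, and postpone half of these rejections to time $u$, independently of $X$. The new test still respects $(A,B)$, because its type I error after any $t<u$ is at most $\alpha-\eta/2$. It violates (7), a contradiction. Acceptance at time zero is excluded in the same way.

Now (7) gives $\{\tau>s\}\subset\{\tau'>s\}$. By (3),
$$W'-W\ge E_0[\min(1,L_s);\ \tau\le s<\tau'],$$
so (6) shows that the two events agree almost surely. The admissible times $s$ are dense in $(0,t_*)$, which gives $\tau'\wedge t_*=\tau\wedge t_*$. The decisions agree before $t_*$ by (7). ∎

**Proof of Theorem 2**

Let $\Theta$ be the set of $\theta$ at which some test respects $(A,B)$. If the rule in Theorem 1 has $T\le1$, it is such a test. Conversely, suppose that $(\tau',d')$ respects $(A,B)$ while $T=\infty$. By (1), Lemma 2 applies at $t=1$ with $\epsilon_0=\alpha-A^{\tau'}(1)$ and $\epsilon_1=\beta-B^{\tau'}(1)$. It yields $P(\tau>1)=0$, contradicting Lemma 1(a). Thus $\theta\in\Theta$ exactly when $T\le1$.

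If $\theta>\tilde\theta$ and $\gamma=(\tilde\theta/\theta)^2$, the process $X_{\gamma t}/\sqrt\gamma$ has drifts $\mp\tilde\theta/2$. A test $(\tilde\tau,\tilde d)$ designed for $\tilde\theta$ can therefore be completed at time $\gamma\tilde\tau$. Announcing its decision at time $\tilde\tau$ reproduces its error functions. Hence $\Theta$ is closed upward.

For large $\theta$, a fixed sample test at a time in $(0,t_*)$ respects $(A,B)$. The Neyman–Pearson lemma gives $\theta\ge z_\alpha+z_\beta>0$ on $\Theta$. Therefore $\theta^*=\inf\Theta$ is positive and finite.

Lemma 3 with $\theta_n\downarrow\theta^*$ shows that $T\le1$ at $\theta^*$. Next take $\theta_n\uparrow\theta^*$. These rules have $T_n=\infty$, so their errors at time 1 are exactly $(\alpha,\beta)$. Their limit in Lemma 3 has the same total errors, and it has $T\le1$ by uniqueness. Assumption 3 forces $T=1$, so the limit is exact.

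The exact rule is unique, since the terminal rejection regions are nested and their probability is prescribed. Together with the rescaling above, this proves (ii).

Suppose that an exact rule $(\tau,d)$ also exists at some $\theta>\theta^*$. By symmetry, assume $A(t_*)=\alpha$. Rescale the exact rule for $\theta^*$ and announce its decision as soon as it is available. This test respects $(A,B)$ and commits all of its type I error $\alpha$ by time $\gamma t_*<t_*$. Lemma 4 gives $A(\gamma t_*)=\alpha$, a contradiction. This proves (i).

If $t_*=1$, Lemma 4 gives $\tau'=\tau$, with equal decisions before time 1. On $\{\tau=1\}$, both error probabilities of $d'$ are at most those of the likelihood ratio decision $d$. Since $L_1$ has no atoms, the uniqueness part of the Neyman–Pearson lemma gives $d'=d$. This proves (iii). ∎

**Proof of Corollary 1**

(a) The error functions of such a rule satisfy Assumption 1, and Lemma 1(a) gives Assumption 3. If $\alpha+\beta\ge1$, a coin toss at time zero would respect them, contradicting Lemma 4. They therefore form a spending pair, and Theorem 2(i) gives the bijection.

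(b) The exact rule for $(\tilde A,\tilde B)$ respects $(A,B)$. Apply parts (ii) and (iii) of Theorem 2.

(c) The fixed sample bounds in the proof of Theorem 2 keep $\theta^*(A_n,B_n)$ in a compact subset of $(0,\infty)$. By Lemma 3, every subsequence has a further subsequence whose rules converge to a test that follows $(A,B)$ with total errors $(\alpha,\beta)$. This limit is exact. Theorem 2(i) identifies both the limiting rule and the limiting value of $\theta$. ∎
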